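\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Optimal Assisted Conversion to Two-Qubit States and the Limits of One-Way Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum probability with which local operations and classical
communication convert any three-qubit pure state into any two-qubit pure state of two
chosen parties. The optimum is reached when the helper measures first, and we evaluate
such one-way protocols for all $2\times2\times n$ pure states. The restriction to a
qubit helper is sharp: for every partially entangled target there is a
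$2\times2\times3$ state on which one-way protocols are not optimal. We also show that
the monotonicity of concurrence of assistance is lost, already for three qubits, under
arbitrarily small smooth changes of the measure.
\end{abstract}

\maketitle

Two distant parties often obtain their entanglement from a larger state, with the help
of a third party who holds the rest of it. In the simplest protocols the helper
measures and announces the outcome, and the best average yield is the entanglement of
assistance (EoA)~\cite{DiV98}. In general all three parties may use local operations
and classical communication (LOCC), so that the helper can adapt to what the others
have found. For many copies one-way assistance is optimal~\cite{Smo05}. For a single
copy the optimal success probability has been known only in special cases.

Gour, Meyer and Sanders~\cite{GMS} proved that the concurrence of assistance
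(CoA)~\cite{Lau03} is a monotone for $2\times2\times n$ pure states, and that it
decides when a two-qubit target can be reached with certainty. They also found the
optimal probability of reaching a Bell state for a class of inputs. Pollock, Wang and
Chitambar~\cite{PWC} extended the Bell-state result to all three-qubit inputs, and
Gour~\cite{Gou05} extended the monotonicity to the $G$-concurrence. In the other
direction, Gour and Spekkens~\cite{GS} gave an $8\times4\times2$ pure state on which
EoA increases under LOCC, and asked for which dimensions and measures it is a monotone.

Here we treat arbitrary two-qubit targets. We (i)~find the optimal one-way probability
for every $2\times2\times n$ pure state, (ii)~prove that for $n=2$ no LOCC protocol
does better, (iii)~show that this fails for $n=3$ for every partially entangled
target, and (iv)~construct measures whose EoA increases under LOCC on three qubits.
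Result (ii) is our main one. It is an assisted form of Vidal's conversion
theorem~\cite{Vid99}, and for three qubits it contains the deterministic criterion
of~\cite{GMS} and the Bell-state formula of~\cite{PWC} as its two extreme cases.

As in~\cite{GMS}, the parties are Alice, Bob and the helper Sapna. They share a pure
state in $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^n$. Let $\rho$ be the state of
Alice and Bob, $S$ its support, and $\lambda_A,\lambda_B$ the smaller eigenvalues of
its marginals. The target is proportional to $K|00\rangle+|11\rangle$ with $K\ge1$. Its
smaller Schmidt weight is $t=1/(1+K^2)$ and its concurrence is $C_*=2Kt$. We identify
the unnormalized vector $x|00\rangle+b|01\rangle+a|10\rangle+y|11\rangle$ with the
matrix
\begin{equation}
X=\begin{pmatrix}x&b\\a&y\end{pmatrix},
\label{entries}
\end{equation}
whose singular values are $s_1\ge s_2$ and whose concurrence is $2|\det X|/\|X\|^2$. We
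call $X\neq0$ \emph{weak}, \emph{critical} or \emph{strong} according as $s_1>Ks_2$,
$s_1=Ks_2$ or $s_1<Ks_2$.

Alice and Bob can convert a unit vector $X$ into the target with optimal probability
$f(X)/t$~\cite{Vid99}, where $f(X)=\min\{s_2^2,\,t\|X\|^2\}$. Sapna can prepare any
decomposition of $\rho$~\cite{HJW}. The optimal one-way probability is therefore
\begin{equation}
\mathcal P_{\rm a}=\frac{V(\rho)}{t},\qquad
V(\rho)=\max\Big\{\sum_i f(X_i):\ \rho=\sum_i|X_i\rangle\langle X_i|\Big\}.
\end{equation}
The function $V$ is concave and homogeneous, and
$V\le\min\{t\Tr\rho,\lambda_A,\lambda_B\}$. We write $\mathcal P_{\rm c}$ for the
supremum of the success probability over all three-party LOCC protocols. The CoA is the
concave function $C_{\rm a}(\sigma)=\Tr(\sqrt\sigma\,\tilde\sigma\sqrt\sigma)^{1/2}$,
with $\tilde\sigma$ the spin flip of $\sigma$. We use the following result
of~\cite{GMS}, which builds on~\cite{Woo98}:
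\begin{quote}
(D) A two-qubit operator $\sigma\ge0$ has a decomposition into vectors of concurrence at
least $c$ iff $C_{\rm a}(\sigma)\ge c\Tr\sigma$.
\end{quote}

We also use the standard dual description of a roof~\cite{Uhl10}. Since $\rho$ is
interior to the positive cone on $S$, there is a Hermitian form $W$ on $S$ with
$W(X)\ge f(X)$ and $\Tr W\rho=V(\rho)$. Call $X$ a \emph{contact} if $W(X)=f(X)$. All
members of an optimal decomposition are contacts. At a strong contact the form
$W-t\|\cdot\|^2$ has a local minimum equal to zero, so it is positive semidefinite and
$V=t\Tr\rho$. At a weak contact, written as $\varphi=\diag(s_1,s_2)$, we expand the
smaller eigenvalue of $X^\dagger X$ to second order. For every $\delta\in S$, with
entries named as in Eq.~(\ref{entries}), this gives
\begin{equation}
W(\varphi,\delta)=s_2y,\qquad
J(\delta)\equiv W(\delta)-|b|^2-|y|^2+\frac{|s_1b+s_2\bar a|^2}{s_1^2-s_2^2}\ge0 .
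\label{contact}
\end{equation}

\begin{lemma}\label{two}
Suppose that $W$ has two linearly independent weak contacts. Then
$V=\min\{\lambda_A,\lambda_B\}$, unless $\dim S>2$ and both contacts are diagonal in the
same ordered Schmidt bases.
\end{lemma}

\begin{proof}
Up to a phase, write the contacts as $\varphi=\diag(s_1,s_2)$ and
$\varphi'=U\diag(s_1',s_2')T$, with $U,T\in SU(2)$ and $s_2/s_1\ge s_2'/s_1'$.
Evaluating $W(\varphi,\varphi')$ by Eq.~(\ref{contact}) at each contact gives
$s_2s_1'U_{10}T_{01}=s_1s_2'U_{01}T_{10}$. If the two ratios differ, then
$U_{01}T_{01}=0$. If they agree, scale $\varphi'$ so that $s_i'=s_i$. Its entries then
satisfy $s_1b+s_2\bar a=(s_1^2-s_2^2)U_{00}T_{01}$, so
$J(\varphi')=-(s_1^2-s_2^2)|U_{01}T_{01}|^2$ and again $U_{01}T_{01}=0$. Exchanging Alice
and Bob if necessary, we may take $T_{01}=0$.

Both contacts now lie in the kernel of $W'(\delta)=W(\delta)-|b|^2-|y|^2$. If $W'\ge0$,
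as is trivially the case for $\dim S=2$, then $V=\Tr W\rho\ge\lambda_B$ and we are done.
Given $\chi\in S$, consider $\delta=c\chi+c'\varphi'$ and impose the two real linear
conditions $s_1b+s_2\bar a=0$ on $(c,c')\in\mathbb C^2$. A solution with $c\ne0$ gives
$W'(\chi)\ge0$ by Eq.~(\ref{contact}). Such a solution exists unless the entries of
$\varphi'$ obey $s_1b'=s_2a'=0$. For $s_2>0$ this means that $\varphi'$ is diagonal. For
$s_2=0$ both contacts are product vectors, and they span the matrices with zero second
column. Adding such a matrix to $\chi$, we make its first column very long and
orthogonal to the second. Then $f=|b|^2+|y|^2$, so $W'(\chi)\ge0$.
\end{proof}

This lemma reduces the search over all of Sapna's measurements to a matrix inequality
and a minimization over one two-qubit vector.

\begin{theorem}\label{oneway}
Let $\Tr\rho=1$, and let $\rho_i={}_B\langle i|\rho|i\rangle_B$ in an eigenbasis of
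Bob's marginal with $\Tr\rho_1=\lambda_B$. Then $\mathcal P_{\rm a}=\lambda_B/t$ iff
\begin{equation}
\rho_0+K^2\rho_1\ge K^2\lambda_B\openone ,
\label{cut}
\end{equation}
and likewise with Alice and Bob exchanged. If neither condition holds, then
\begin{equation}
\mathcal P_{\rm a}=1-\min_\varphi\,\big[s_1(\varphi)^2-K^2s_2(\varphi)^2\big],
\label{formula}
\end{equation}
where $\varphi$ runs over the vectors with $s_1\ge Ks_2$ for which
$\sigma=\rho-|\varphi\rangle\langle\varphi|\ge0$ and $C_{\rm a}(\sigma)\ge C_*\Tr\sigma$.
\end{theorem}

\begin{proof}
Suppose that $V<\min\{\lambda_A,\lambda_B\}$, and take an optimal decomposition with the
fewest weak members. If there were two, Lemma~\ref{two} would make both diagonal with
$|x|>K|y|$. Their span contains a vector with $|x|=K|y|$, so we could decompose the pair
anew into one critical and one weak diagonal vector. This preserves
$\sum f=\sum|y|^2$ and contradicts minimality. Hence there is at most one weak member
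$\varphi$. By (D), the remainders $\sigma$ that can occur are exactly those stated. The
success probability is $\Tr\sigma+s_2^2/t$, which gives Eq.~(\ref{formula}).

For $K=1$ such a remainder has maximally mixed marginals, so the decomposition yields
$\lambda_A=\lambda_B$. Thus $V=\min\{\lambda_A,\lambda_B\}$ always holds for $K=1$. For
general $K$ we have $f(X)\le|b|^2+|y|^2$. So $V=\lambda_B$ iff $\rho$ decomposes into
matrices with orthogonal columns, the first at least $K$ times as long as the second.
Multiply all second columns by $K$ and apply the case $K=1$. The condition becomes that
both marginals of the new operator are at least $K^2\lambda_B\openone$. For Alice this
is Eq.~(\ref{cut}), and the condition for Bob follows from its trace.
\end{proof}

We now ask whether Alice can improve on this by measuring first. For $M\ge0$ acting on
her qubit let $V_M=V(\sqrt M\rho\sqrt M)$. Her measurements are useless if $V_M$ is
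concave in $M$, so we study
\begin{equation}
v(\tau)=V_{\exp(\tau Z)},\qquad
Z=\begin{pmatrix}z&w\\\bar w&-z\end{pmatrix},\qquad z^2+|w|^2=1 .
\end{equation}
Call $\rho$ \emph{regular} if it has rank two and
$V<\min\{t\Tr\rho,\lambda_A,\lambda_B\}$. Then $K>1$ and there is no strong contact. By
Lemma~\ref{two}, an optimal decomposition consists of one weak vector $\varphi$, whose
direction is unique, and critical vectors $X_1,X_2,\dots$. Let $k\in(K,\infty]$ be the
ratio $s_1/s_2$ of $\varphi$. For $j\ge K$ define
\begin{equation}
\nu=\frac1{jK-1},\qquad \ell=\frac{j+K}2,\qquad
L_j(X)=\nu\big(2\ell|\det X|-\|X\|^2\big)=s_2^2-\nu(s_1-Ks_2)(s_1-js_2),
\end{equation}
with $\nu=0$ and $L_j=|\det X|/K$ for $j=\infty$.

\begin{lemma}\label{first}
If $\rho$ is regular, then $W\ge L_j$ on $S$ for some $j\in[K,k]$. Moreover,
$v(\tau)\le v(0)+c\tau+o(\tau)$ for some real $c$.
\end{lemma}

\begin{proof}
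Let $m(C)$ be the minimum of $W$ over unit vectors in $S$ of concurrence at least $C$.
By (D) it is the minimum of $\Tr W\sigma$ over states on $S$ with
$C_{\rm a}(\sigma)\ge C$, so $m$ is convex. Regarding $f$ as a function of the
concurrence, we have $m\ge f$, with equality at $C_*$ and at the concurrence of
$\varphi$. The left derivative of $m$ at $C_*$ therefore lies between the slope of the
chord joining these two points and the left derivative of $f$. The lines through
$(C_*,t)$ with these slopes are the $L_j$ with $j\in[K,k]$. This proves the first claim.

Put $W_1(X)=-\nu\langle X|Z|X\rangle+c'[W(X)-t\|X\|^2]$. Since
$W(\varphi)<t\|\varphi\|^2$, we can choose $c'$ so that $W_1(\varphi)$ is the derivative
of $f(e^{\tau Z/2}\varphi)$ at $\tau=0$. Near a critical contact $X$, the function
$\max\{f,L_j\}\le W$ is continuously differentiable and has the gradient of $L_j$ at
$X$. Its $\tau$-derivative there is $-\nu\langle X|Z|X\rangle=W_1(X)$. Away from the
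contacts $W>f$. By compactness, $f(e^{\tau Z/2}X)\le W(X)+\tau W_1(X)+o(\tau)$ uniformly
on unit vectors of $S$. Summing over a decomposition proves the second claim.
\end{proof}

The next lemma is the core of the argument. It bounds what Sapna gains, at second
order, by adapting her measurement to Alice's outcome.

\begin{lemma}\label{second}
Let $\rho$ be regular with $k<\infty$. Suppose that $v(\tau)$ is attained near $\tau=0$
by an analytic decomposition $\varphi(\tau),X_i(\tau)$ of $\rho$, with
$e^{\tau Z/2}\varphi(\tau)$ weak and all $e^{\tau Z/2}X_i(\tau)$ critical. Then
$v''(0)\le v(0)$.
\end{lemma}

\begin{proof}
Choose bases, scale and phases so that $\varphi(0)=\diag(k,1)$ and $\det X_i(\tau)>0$.
Let $\delta=\varphi'(0)$ have entries $x,y,a,b$, and let $\delta_i=X_i'(0)$. Take $j$
from Lemma~\ref{first} and set
\begin{gather*}
\mu=\frac1{k^2-1},\qquad \kappa=\nu-\mu>0,\qquad D=\ell\sum_i\det X_i,\qquad
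\theta=\frac{k-j}{k-K},\\
P=(k+j)(k+K),\qquad N=(k-j)(k-K),\qquad
\omega=\Big(\frac{k^2-j^2}{k^2-K^2}\Big)^{1/2}\in[\theta,1].
\end{gather*}
The Hermitian form $Q=W/\nu+\|\cdot\|^2$ satisfies $Q\ge2\ell|\det|$ on $S$. Hence the
real quadratic form $H=Q-2\ell\re\det$ is nonnegative, and it vanishes at each $X_i$.

\emph{Step 1: the second variation.} Since $\Tr W\rho$ does not depend on $\tau$,
\[
v(\tau)-v(0)=s_2^2\big(e^{\tau Z/2}\varphi(\tau)\big)-W(\varphi(\tau))
-\nu\sum_i\Big[H(X_i(\tau))+\langle X_i(\tau)|e^{\tau Z}-\openone|X_i(\tau)\rangle\Big].
\]
For $G=\varphi(\tau)^\dagger e^{\tau Z}\varphi(\tau)$ we have
$s_2^2=G_{11}-\mu\tau^2|kb+\bar a+kw|^2+O(\tau^3)$. The $\tau^2$ coefficient of
$G_{11}-W(\varphi(\tau))$ is $|b|^2+|y|^2-W(\delta)+2\re(\bar wb-zy)+\frac12$. Because
$\rho$ is fixed, $\sum_i\re\langle X_i|Z|\delta_i\rangle=-\re\langle\varphi|Z|\delta\rangle$.
Collecting terms gives
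\begin{equation}
\frac{v''(0)-v(0)}2=-J(\delta)-k^2\mu|w|^2+2\kappa\re[\bar w(b+k\bar a)]
+\nu\Big\{2z\re(kx-jKy)-D-\sum_iH(\delta_i)\Big\}.
\label{var}
\end{equation}
Criticality gives
$\langle X_i(\tau)|e^{\tau Z}|X_i(\tau)\rangle=(K+K^{-1})Q(X_i(\tau))/2\ell+O(\tau^2)$.
We sum over $i$, differentiate, and use $Q(\varphi,\delta)=kx+jKy$. The result is
$\re(kx-K^2y)=\nu\ell K\sum_i\langle X_i|Z|X_i\rangle$. As
$|\langle X_i|Z|X_i\rangle|\le(K-K^{-1})\det X_i$, we obtain
\begin{equation}
|\re(kx-K^2y)|\le\nu(K^2-1)D\le(K/j)D .
\label{tangent}
\end{equation}

\emph{Step 2: the term in braces.} By Takagi's factorization, $S$ has coordinates in
which $Q=|c_1|^2+|c_2|^2$ and $2\ell\det=\vartheta_1c_1^2+\vartheta_2c_2^2$, with
$0\le\vartheta_m\le1$. Replace each $c_m$ by
$c_m(\sqrt{1+\vartheta_m},\,i\sqrt{1-\vartheta_m})/\sqrt2$. This defines a linear map
$X\mapsto\hat X\in\mathbb C^4$ with
\[
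|\hat X|^2=Q(X),\qquad \hat X\cdot\hat X=2\ell\det X,\qquad H(X)=2|\im\hat X|^2 .
\]
The $\hat X_i$ are real. Also
$\hat\varphi=(\sqrt P\,\mathbf u_1+i\sqrt N\,\mathbf u_2)/\sqrt2$ with real orthonormal
$\mathbf u_1,\mathbf u_2$, where we put $\mathbf u_2=0$ if $N=0$. For every vector of $S$,
\begin{equation}
\hat\varphi\cdot\hat\delta=\ell(x+ky),\qquad \hat\varphi^\dagger\hat\delta=kx+jKy .
\label{products}
\end{equation}
Because $\dim S=2$, the vector $\delta$ equals $\zeta X_1$ plus a multiple of $\varphi$,
for some $\zeta=\zeta_1+i\zeta_2$. Let $2\ell q$ be the squared length of the part of
$\hat X_1$ orthogonal to $\mathbf u_1,\mathbf u_2$.

Differentiate the decomposition of $\rho$, apply the map, and take imaginary parts. This
gives an identity of real bivectors,
\[
\mathcal B\equiv\im\hat\delta\wedge\re\hat\varphi-\re\hat\delta\wedge\im\hat\varphi
=-\sum_i\im\hat\delta_i\wedge\hat X_i .
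\]
By the Cauchy--Schwarz inequality, $|\mathcal B|^2\le D\sum_iH(\delta_i)$. On the other
hand $|\mathcal B|^2=\Omega^2+\Xi^2$, where
\[
\Omega=\big(\sqrt P\,\mathbf u_2\cdot\im\hat\delta+\sqrt N\,\mathbf u_1\cdot\re\hat\delta\big)/\sqrt2,
\qquad \Xi^2=\ell q\,(N\zeta_1^2+P\zeta_2^2).
\]
Equation~(\ref{products}) yields $2\omega\Omega=\re[(kx-j^2y)+\omega^2(kx-K^2y)]$. If
$N=0$, it forces $x=ky$ and both sides vanish. Therefore
\[
\re(kx-jKy)=\frac{K\omega}{\ell}\,\Omega+\frac{j-K\omega^2}{2\ell}\re(kx-K^2y).
\]
Put $A_1=K^2\omega^2/\ell^2$ and $A_2=K(j-K\omega^2)/(\ell j)$. The sum $A_1+A_2$ is affine
in $\omega^2$ and is at most $1$ at $\omega=0$ and at $\omega=1$, so $A_1+A_2\le1$. Using
Eq.~(\ref{tangent}) and then $|z|\le(1+z^2)/2$, we find that the braces in
Eq.~(\ref{var}) are at most
\[
-(1-A_1z^2-A_2|z|)D-\Xi^2/D\le-\gamma^2|w|^2D-\Xi^2/D\le-2\gamma|w|\,\Xi ,
\]
where
\begin{equation}
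\gamma^2=1-\frac{A_2}2=\frac{j^2+K^2\omega^2}{2\ell j}\ge\frac{K\omega}\ell\ge\frac{K\theta}\ell .
\label{gamma}
\end{equation}
Hence Eq.~(\ref{var}) is nonpositive once we prove
\begin{equation}
\kappa|b+k\bar a|\le\nu\gamma\,\Xi+k\sqrt{\mu J(\delta)} .
\label{star}
\end{equation}
The multiple of $\varphi$ in $\delta$ drops out of this inequality, so we may take
$\delta=\zeta X_1$ with $|\zeta|=1$.

\emph{Step 3: consequences of criticality.} Let $X_1$ have entries $x_*,y_*,a_*,b_*$,
and define real numbers $\beta_m$ by $\mathbf u_m\cdot\hat X_1=\sqrt2\,\ell\beta_m$. With
$B=\sqrt P\beta_1+i\sqrt N\beta_2$ and $R=k^2-jK$, Eq.~(\ref{products}) gives
$x_*=(k\ell\bar B-jKB)/R$ and $y_*=(kB-\ell\bar B)/R$. Define
\[
e=e_1+ie_2=\frac{\sqrt k\,(j-K)}{2R}\big(\sqrt N\beta_1+i\sqrt P\beta_2\big),\qquad
E_\pm=(k\pm K)(jK-1)+(k\pm j)(K^2-1).
\]
Substitution shows that $x_*y_*=\ell(\beta_1^2+\beta_2^2)+e^2$. We also have
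$\det X_1=\ell(\beta_1^2+\beta_2^2)+q$, $W(X_1)=L_j(X_1)$ and
$\|X_1\|^2=(K+K^{-1})\det X_1$. These three relations become, in turn,
\begin{align}
a_*b_*&=e^2-q,\label{ab}\\
W(X_1)-|y_*|^2&=\nu\big[N|e|^2/k+2\ell(|e|^2+q)-|a|^2-|b|^2\big],\label{WX}\\
-(K+K^{-1})\re(a_*b_*)-|a|^2-|b|^2&=\frac{j-K}{4KR^2}
\big[(k-K)PE_-\beta_1^2+(k+K)NE_+\beta_2^2\big].\label{kink}
\end{align}
The left side of Eq.~(\ref{kink}) is at most $\Gamma=(K+K^{-1})|ab|-|a|^2-|b|^2$. Thus
$\Gamma\ge0$, and so $|a|\le K|b|$. If $j=K$ or $j=k$, then $e=0$. Otherwise the right
side of Eq.~(\ref{kink}) equals $\Lambda_1e_1^2+\Lambda_2e_2^2$, with
\[
\Lambda_1=\frac{PE_-}{Kk(j-K)(k-j)},\qquad \Lambda_2=\frac{NE_+}{Kk(j-K)(k+j)} .
\]
Let $\Lambda_0=(k-j)(kK-1)/k^2$ and $u=(kK-1)/[K(k-j)]\ge1$. The inequalities
$E_\pm\ge(k\pm K)(jK-1)$ and $(jK-1)/(j-K)\ge(kK-1)/(k-K)$ give $\Lambda_2\ge\Lambda_0$
and $\Lambda_1\ge uP/k$. Since $\Lambda_0\le uN/k$ and $P-N=4\ell k$, it follows that
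$\Lambda_1\ge\Lambda_0+4$. In all cases, then,
\begin{equation}
\Lambda_0|e|^2+4e_1^2\le\Gamma .
\label{Gamma}
\end{equation}

Next let $c=(|ab|+\re ab)/2$. We claim that $c=c'+c''$ with $c',c''\ge0$ and
\begin{equation}
c''\le e_1^2,\qquad (\kappa-k\mu)\sqrt{c'}\le\nu\gamma\ell\sqrt q\,|\zeta_2| .
\label{split}
\end{equation}
We have $\kappa-k\mu=\nu(k-jK)/(k-1)\le\nu\theta$. If $k\le jK$ or $ab=0$, take $c''=0$.
Otherwise write $a_*b_*=-(g_1+ig_2)^2$, where $g_1\neq0$ by Eq.~(\ref{kink}), and put
$r=e_2^2/g_1^2$. Equation~(\ref{ab}) gives $g_2^2=re_1^2$ and $q=(1-r)(g_1^2+e_1^2)$. If
$j=K$, then $r=0$. If $j>K$, Eq.~(\ref{kink}) gives $\Lambda_2r\le(K-1)^2/K$. Combining
this with $E_+\ge2(k+j)(K^2-1)$ and $k(K-1)\le K(k-j)$, we get
\[
r\le\frac{j-K}{2(k-K)}=\frac{1-\theta}2,\qquad\text{so that}\qquad(1-r)^2\ge\theta .
\]
Consequently
\[
c=(\zeta_1g_2+\zeta_2g_1)^2\le\big(\sqrt r\,|e_1|+|\zeta_2g_1|\big)^2
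\le e_1^2+\frac{\zeta_2^2g_1^2}{1-r}\le e_1^2+\frac{q\zeta_2^2}{\theta}.
\]
This proves the claim, because $\gamma^2\ell^2\ge\theta$ by Eq.~(\ref{gamma}).

\emph{Step 4: proof of Eq.~(\ref{star}).} We have $|b+k\bar a|^2=(k|a|-|b|)^2+4kc$,
$|a|\le K|b|$ and $|ab|\le q+|e|^2$. With Eqs.~(\ref{contact}) and~(\ref{WX}), these give
\begin{align*}
|b+k\bar a|^2&\le(kK-1)^2(q+|e|^2)/K-k^2\Gamma+4kc,\\
J(\delta)&\ge\mu(k-K)^2(q+|e|^2)/K+\nu N|e|^2/k+\kappa\Gamma+4k\mu c .
\end{align*}
The second line uses $2\nu\ell-\kappa(K+K^{-1})-2k\mu=\mu(k-K)^2/K$. Introduce the plane
vectors
\[
\mathbf p=\kappa\big((kK-1)\sqrt{q/K},\,2\sqrt{kc'}\big),\quad
\mathbf r=k\mu\big((k-K)\sqrt{q/K},\,2\sqrt{kc'}\big),\quad
\mathbf m=\nu\gamma\big(\sqrt{\ell Nq},\,2\ell|\zeta_2|\sqrt{kq}\big).
\]
Then $|\mathbf m|=\nu\gamma\Xi$, and $\mathbf p\le\mathbf m+\mathbf r$ componentwise. For
the second component this is Eq.~(\ref{split}). For the first it follows from
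Eq.~(\ref{gamma}) and the identity
\begin{equation}
\kappa(kK-1)=\nu K(k-j)+k\mu(k-K).
\label{ident}
\end{equation}
Our two bounds read $\kappa^2|b+k\bar a|^2\le|\mathbf p|^2+T_1$ and
$k^2\mu J\ge|\mathbf r|^2+T_2$, where $T_1,T_2$ collect the terms in $|e|^2$, $\Gamma$ and
$c''$, and $T_2\ge0$. By Eqs.~(\ref{ident}), (\ref{split}) and~(\ref{Gamma}),
\[
T_1-T_2=k^2\nu\kappa(\Lambda_0|e|^2-\Gamma)+4k(\kappa^2-k^2\mu^2)c''
\le k^2\nu\kappa(\Lambda_0|e|^2+4e_1^2-\Gamma)\le0 .
\]
Hence $\kappa|b+k\bar a|\le(|\mathbf p|^2+T_2)^{1/2}\le|\mathbf m|+(|\mathbf r|^2+T_2)^{1/2}$,
which gives Eq.~(\ref{star}).
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For every $K\ge1$, $V$ is an entanglement monotone for three-qubit pure states. Hence
$\mathcal P_{\rm c}=\mathcal P_{\rm a}$ for every three-qubit input and every two-qubit
target, and this probability is given by Theorem~\ref{oneway}.
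\end{theorem}

\begin{proof}
We show that $V_M$ is concave in $M$ whenever $\rho$ has rank at most two. Two positive
definite matrices are simultaneously diagonalized by a congruence, which can be absorbed
into $\rho$. By homogeneity and continuity it thus suffices to prove that
$h(u)=V_{\diag(u,1)}$ is concave for $u>0$. Note that $h(e^{2\tau})=e^\tau v(\tau)$, so
$h''\le0$ is equivalent to $v''\le v$.

The bounds $t\Tr\rho$, $\lambda_A$ and $\lambda_B$, evaluated on the filtered state, are
concave in $M$. Where the filtered state is not regular, $h$ equals one of them, so a
line touches $h$ from above there. At a regular point the same holds to first order, by
Lemma~\ref{first}. Thus $h$ has no convex corner.

The function $h$ is continuous and semialgebraic, and an optimal decomposition of
bounded length can be selected semialgebraically. Semialgebraic functions of one
variable are analytic outside a finite set~\cite{BCR}. So finitely many points cut
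$(0,\infty)$ into intervals on which these data are analytic and one of three cases
holds throughout. If the state is not regular, then $h''\le0$ by the preceding paragraph.
If it is regular and $\varphi$ is entangled, then $h''\le0$ by Lemma~\ref{second}.

In the last case the state is regular and $\varphi$ is a product vector. As $S$ has at
most two product directions, $\varphi=\sqrt p\,|\alpha\beta\rangle$ with
$|\alpha\beta\rangle$ fixed. Let $p_{\max}$ be the largest $p$ for which
$\sigma_p=\rho-p|\alpha\beta\rangle\langle\alpha\beta|\ge0$. The quantity
$C_{\rm a}(\sigma_p)^2$ is $\Tr\sigma_p\tilde\sigma_p$ plus a constant times
$\det(\sigma_p|_S)$, so it is affine in $p$. Put $m=\langle\alpha|M|\alpha\rangle$ and
$F=pm$. By (D), $V_M\ge t(\Tr M\rho-F)$ whenever
\[
0\le F\le p_{\max}m,\qquad
\big[(\det M/m)\cdot mC_{\rm a}(\sigma_{F/m})^2\big]^{1/2}\ge C_*(\Tr M\rho-F),
\]
and equality is attained along the interval. The factor $\det M/m$ is concave and the
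second factor is linear in $(M,F)$, so these conditions define a convex set. Hence $h$ is
concave on this interval too, and therefore on $(0,\infty)$.

Concavity and homogeneity give $\sum_iV_{M_i}\le V(\rho)$ for any measurement $\{M_i\}$
by Alice, and the same holds for Bob. Sapna's measurements split $\rho$ into a sum, so
they cannot increase $V$ on average either. No step increases the local ranks. Finally
$V=t$ on the target, whence $t\mathcal P_{\rm c}\le V(\rho)$.
\end{proof}

The optimum can lie strictly below both of the earlier upper bounds, $C_{\rm a}/C_*$ and
$\min\{\lambda_A,\lambda_B\}/t$.

\begin{example}
Take the unit vector $a(|100\rangle+|010\rangle)+c|001\rangle+x_0|000\rangle$, with
$a,c>0$, $K>1$ and $x_0>z_*\equiv a(K^{1/2}-K^{-1/2})$. Apart from multiples of
$|00\rangle$, Sapna's outcomes are $\sqrt p\,(a|10\rangle+a|01\rangle+z|00\rangle)$,
subject to $\sum p=1$, $\sum pz=x_0$ and $\sum p|z|^2\le x_0^2+c^2$. Distinct outcomes
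that are not strong have distinct Bloch directions on each side, so
$V<\lambda_A=\lambda_B$. An optimal decomposition therefore has one weak member $(p,z)$,
and all others have modulus $z_*$. The constraints give
$p(|z|^2-z_*^2)=x_0^2+c^2-z_*^2=1-C_{\rm a}/C_*$ and $p(|z|-z_*)\ge x_0-z_*$. So
$|z|\le z_1\equiv x_0+c^2/(x_0-z_*)$, and the two outcomes $z_*,z_1$ attain this bound.
The failure probability decreases with $|z|$, which yields
\[
\mathcal P_{\rm c}=1-\Big(1-\frac{C_{\rm a}}{C_*}\Big)\frac{k+K}{k-K^{-1}},\qquad
k^{1/2}-k^{-1/2}=\frac{z_1}a .
\]
\end{example}

The deterministic criterion of~\cite{GMS} holds for all $n$. In contrast,
Theorem~\ref{main} fails as soon as Sapna holds a qutrit.

\begin{theorem}\label{qutrit}
For every $K>1$ there is a $2\times2\times3$ pure state with
$\mathcal P_{\rm c}>\mathcal P_{\rm a}$. One two-outcome measurement by Alice, made before
Sapna's, gives the advantage.
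\end{theorem}

\begin{proof}
Fix $\epsilon=(K^2-1)/(600K^2)$. For real $M>0$ consider the unnormalized state
\[
|\psi_M\rangle=\big(\sqrt M\otimes\diag(1,K^{-1})\otimes\openone\big)
\big[(|00\rangle-|11\rangle)|0\rangle+(|01\rangle+|10\rangle)|1\rangle
+\epsilon^2|00\rangle|2\rangle\big].
\]
Bob's marginal is diagonal, and $\lambda_B=\Tr M/K^2$ is linear in $M$. It therefore
suffices to show that the deficit $\Delta(M)=\lambda_B-V(\psi_M)$ is not convex. For small
$\eta>0$ put $\xi=20\eta^2/\epsilon^4$ and $m=2\epsilon\eta+\xi$, and let
\[
M=\begin{pmatrix}1&\eta\\\eta&1-\epsilon\eta\end{pmatrix}=\frac{M_1+M_2}2,\qquad
M_1=\begin{pmatrix}1&0\\0&1-m\end{pmatrix},\qquad
M_2=\begin{pmatrix}1&2\eta\\2\eta&1+\xi\end{pmatrix}.
\]
Alice's Kraus operators are $(M_i/2)^{1/2}M^{-1/2}$.

Sapna's outcomes on $\psi_M$ have the form $X=\sqrt M\,Y\diag(1,K^{-1})$, where
$Y=\left(\begin{smallmatrix}x&b\\b&y\end{smallmatrix}\right)$ and
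\begin{equation}
\sum|b|^2=1,\qquad\sum\bar b(x-y)=0,\qquad\sum|x+y|^2=\epsilon^4,\qquad\sum\|Y\|^2\le5 .
\label{moments}
\end{equation}
Write $G=Y^\dagger MY$, $g=G_{01}$ and $d=G_{00}-G_{11}$. An outcome contributes
$G_{11}/K^2-f(X)$ to the deficit. Since $(G_{11}/K^2-s_2^2)(s_1^2-G_{11}/K^2)=|g|^2/K^2$,
this contribution is at least $|g|^2/(2K^2\|Y\|^2)$. It is also at least $-td$.

For $M_2$, condition~(\ref{cut}) reads $M_2\ge(\Tr M_2)\diag(1/(2+\epsilon^4),1/2)$. This
holds for small $\eta$, so $\Delta(M_2)=0$. For $M_1$, let Sapna prepare
$Y=(\sigma_z\pm\sigma_x)/\sqrt2$ and $Y=\diag(\epsilon^2,0)$. The first two have $d=0$ and
$|g|=m/2$, and the third contributes nothing. This gives $\Delta(M_1)\le m^2/(K^2-1)$, so
\begin{equation}
\tfrac12[\Delta(M_1)+\Delta(M_2)]\le\frac{2\epsilon^2\eta^2}{K^2-1}+O(\eta^3).
\label{upper}
\end{equation}

To bound $\Delta(M)$ from below, call $Y$ \emph{good} if $|g|\le\eta\|Y\|^2/6$ and
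$d\ge-\eta^2\|Y\|^2$. Every other outcome contributes at least $\eta^2\|Y\|^2/(72K^2)$. Let
$\mathcal L=\epsilon|b|^2-\re[\bar b(x-y)]$, so that $\mathcal L\le\|Y\|^2$ and
$\sum\mathcal L=\epsilon$. We claim that, for all small $\eta$, every good unit vector obeys
\begin{equation}
\mathcal L\le\tfrac12(\epsilon|b|^2+|x+y|)+\epsilon^2 .
\label{good}
\end{equation}
If not, take violations along a sequence $\eta\to0$ on which $Y$ and $g/\eta$ converge,
the latter to $\hat g$ with $|\hat g|\le1/6$. In the limit $\mathcal L>0$, so we may take
$b>0$. Then $g\to0$ forces $y=-\bar x$ and $\det Y=-1/2$. Direct expansion gives the identity
\[
xg-y\bar g-bd=\eta\,(\bar x-\bar y-\epsilon\bar b)\det Y .
\]
Divide it by $\eta$ and use $d\ge-\eta^2$. In the limit,
\[
\mathcal L\le4b\re(x\hat g)\le\tfrac13\big(b|x-y|+|x+y|\big)
\le\tfrac13\big(\mathcal L+\epsilon b^2+|x+y|\big).
\]
So $\mathcal L\le\frac12(\epsilon b^2+|x+y|)$, which is a contradiction.

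By Eqs.~(\ref{moments}) and~(\ref{good}), the good outcomes contribute at most
$\epsilon/2+7\epsilon^2$ to $\sum\mathcal L$. The others thus have $\sum\|Y\|^2\ge\epsilon/4$.
Hence $\Delta(M)\ge\epsilon\eta^2/(288K^2)$, which exceeds the bound~(\ref{upper}) for small
$\eta$.
\end{proof}

Nor does Theorem~\ref{main} extend to all measures. A function of two-qubit pure states
is an entanglement monotone if it is increasing and concave in the smaller Schmidt weight
$\lambda$~\cite{Vid00}. Its EoA is its largest average over the decompositions of $\rho$.

\begin{theorem}\label{fragile}
There is a smooth function $g$ on $[0,1]$ with $g(0)=0$ such that, for all small
$\epsilon>0$, $E=C-\epsilon g(C)$ is a two-qubit entanglement monotone whose EoA increases on
average under a local measurement on a three-qubit pure state. Here $C$ is the concurrence.
\end{theorem}

\begin{proof}
Choose $g(C)\ge[C(1-5C/4)]^{1/2}-1/4$ on $[0,4/5]$, with equality on $[1/4,3/4]$. Since
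$(dC/d\lambda)^2\le-d^2C/d\lambda^2$, the function $E$ is increasing and concave in
$\lambda$ for small $\epsilon$. Let
$\psi_\alpha=\sqrt\alpha|100\rangle+|010\rangle+2^{-1/2}|001\rangle+2|000\rangle$, and extend
the EoA homogeneously to unnormalized states. Apart from multiples of $|00\rangle$, Sapna's
outcomes are $X=\sqrt p\,(\sqrt\alpha|10\rangle+|01\rangle+z|00\rangle)$, where $z$ has mean
$2$ and variance at most $1/2$.

At $\alpha=4$ we have $\|X\|^2E\le4p-2\epsilon p|z|+\epsilon\|X\|^2/4$. So the EoA is at most
$4-4\epsilon+\epsilon\|\psi_4\|^2/4$. This value is attained both by $z\in\{1,5/2\}$ with
weights $(1/3,2/3)$ and by $z\in\{3/2,3\}$ with weights $(2/3,1/3)$. For $\alpha$ near $4$,
each of these distributions gives the smooth lower bound
\[
2\sqrt\alpha-\epsilon\sum p\,\big[2\sqrt\alpha\,(z^2+\alpha+1-\tfrac52\sqrt\alpha)\big]^{1/2}
+\epsilon\|\psi_\alpha\|^2/4 .
\]
Its slope at $\alpha=4$ is a common constant minus $\frac38\epsilon\sum p/z$. The sum is
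$3/5$ for the first distribution and $5/9$ for the second, so the slopes differ. Alice's
measurement with Kraus operators $\diag(1,\sqrt{1\pm\eta})/\sqrt2$ maps $\psi_4$ to
$\psi_{4\pm4\eta}/\sqrt2$. If Sapna uses the distribution of larger slope after outcome $+$
and the other after outcome $-$, the average increases at first order in $\eta$.
\end{proof}

In summary, we have found the optimal LOCC probability for converting any three-qubit pure
state into any two-qubit pure state, and the optimal one-way probability for a helper of
any dimension. For a partially entangled target, one-way assistance is optimal on all
$2\times2\times n$ pure states exactly when $n\le2$. Theorem~\ref{fragile} moves the failure
of monotonicity found in~\cite{GS} down to three qubits, the smallest possible system. We
have not determined $\mathcal P_{\rm c}$ in general for $n\ge3$. Nor do our results decide
whether the EoA built on the entropy of entanglement is a monotone when Alice and Bob hold
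qubits.

\end{document}
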